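\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Smooth minimal non-invertible maps]{Smooth minimal non-invertible maps on the Klein bottle and on manifolds with a circle action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over every irrational rotation we construct $C^\infty$ minimal non-invertible skew products of the Klein bottle, in each homotopy class that contains a minimal map. We also construct $C^\infty$ minimal non-invertible maps on all closed connected manifolds of dimension at least two with a locally free circle action. The regularity cannot be raised to real analytic: every real analytic minimal map of a closed manifold is a homeomorphism.
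\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the regularity of minimal maps that are not one-to-one. A continuous self-map of a compact metric space is \emph{minimal} if all its forward orbits are dense. Manifolds will be closed and connected, and smooth means $C^\infty$. We write $\T=\R/\Z$ and represent the Klein bottle $\K$ as the quotient of $\R\times\T$ by $(x,y)\sim(x+1,-y)$. A self-map of $\K$ or $\T^2$ is a \emph{skew product over $\alpha$} if it covers the rotation $x\mapsto x+\alpha$ of $\T$.

On the circle all minimal maps are homeomorphisms \cite{AK}. The only surfaces carrying minimal maps are $\T^2$ and $\K$ \cite{BOT}. Non-invertible minimal maps were found on $\T^2$ by Kolyada, Snoha and Trofimchuk \cite{KST}, and on $\K$ by \v Sotola and Trofimchuk \cite{ST}, whose example is a skew product. Later Boro\'nski and Kozlowski \cite{BK}, using the Denjoy--Rees technique of \cite{BCL}, proved that a manifold of dimension at least two with a minimal homeomorphism always has a non-invertible minimal map as well.

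These constructions blow up or collapse the sets along an orbit of a minimal homeomorphism, and they guarantee only continuity. We know of no differentiable example in the literature, on any manifold. Our main result gives smooth examples, with no arithmetic restriction on the base rotation.

\begin{theorem}\label{main}
Let $\alpha$ be irrational. Exactly two homotopy classes of self-maps of $\K$ contain minimal maps. Each of them contains a $C^\infty$ minimal skew product over $\alpha$ which collapses an arc of a fiber to a point. The torus also has such a skew product over $\alpha$.
\end{theorem}

Fathi and Herman \cite{FH} obtained smooth minimal diffeomorphisms on all manifolds with a locally free circle action. The same class of manifolds carries smooth non-invertible examples.

\begin{theorem}\label{action}
Let $M$ be a manifold of dimension at least two with a smooth locally free action of $\T$. Then $M$ has a $C^\infty$ minimal map which is homotopic to the identity and collapses a closed ball of codimension one to a point.
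\end{theorem}

This applies to the spheres $S^3,S^5,\dots$ and to all compact connected Lie groups of dimension at least two. Neither theorem has an analytic version:

\begin{theorem}\label{analytic}
Every minimal real analytic self-map of a real analytic manifold is a homeomorphism.
\end{theorem}

The three theorems are proved in Sections \ref{s2}--\ref{s4}, in this order. For the first two we use approximation by conjugation \cite{AnK}, in the Baire category form of \cite{FH}. The map that we conjugate is a smooth model which already collapses a set but is not minimal. On $\K$ the model is a relative of the pinched skew products of \cite{GOPY,Ke}. Its flatness near the collapsed arc absorbs the large derivatives of the conjugacies; flat points were used in a related way by Hall \cite{Ha} for circle maps. The proof of Theorem \ref{analytic} uses mod $2$ fundamental classes, as does the theory of injective real algebraic maps, see \cite{Pa}.

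\section{Proof of the main theorem}\label{s2}

We begin with two general observations. Let $F$ be a smooth self-map of a manifold $M$. Spaces of maps carry the $C^\infty$ topology. For an open set $U\subset M$ put
$$W(U)=\bigcup_{n\ge0}F^{-n}(U).$$

\begin{lemma}\label{baire}
Let $F$ be constant on a set $I$, and let $G$ be a group of diffeomorphisms preserving $I$. Suppose that for each non-empty open $U$ and each neighborhood $\mathcal N$ of $F$ there is $H\in G$ with
$$HFH^{-1}\in\mathcal N,\qquad W(H^{-1}U)=M.$$
Then the closure $\mathcal A$ of $\{HFH^{-1}:H\in G\}$ contains a minimal map. All maps in $\mathcal A$ are constant on $I$ and homotopic to conjugates of $F$.
\end{lemma}

\begin{proof}
The last assertion is clear. By compactness, the set $\mathcal O(U)$ of those $f\in\mathcal A$ all of whose forward orbits meet $U$ is open in $\mathcal A$. It contains $HFH^{-1}$ exactly when $W(H^{-1}U)=M$. Given $H_0\in G$, apply the hypothesis to $H_0^{-1}U$. This yields maps $H_0HF(H_0H)^{-1}\in\mathcal O(U)$ arbitrarily close to $H_0FH_0^{-1}$. So $\mathcal O(U)$ is dense in the completely metrizable space $\mathcal A$. Now let $U$ run over a countable base and apply Baire's theorem.
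\end{proof}

The conjugacies will come from towers. Suppose that the sets $Z_j=F^j(Z)$, $0\le j\le T$, are open and pairwise disjoint. Suppose also that, for $j<T$, we have $F^{-1}(Z_{j+1})=Z_j$ and $F:Z_j\to Z_{j+1}$ is a diffeomorphism. Given a diffeomorphism $h$ with compact support in $Z$, let $h_j$ be $F^jhF^{-j}$ on $Z_j$ and the identity elsewhere. The maps $h_j$ commute, and $Fh_j=h_{j+1}F$ for $j<T$. Therefore $H=h_0h_1\cdots h_T$ satisfies
\begin{equation}\label{tower}
HFH^{-1}=h\circ F\circ h_T^{-1},\qquad HF^j=F^jh\ \text{ on }Z\quad(0\le j\le T).
\end{equation}

Throughout, $\|t\|$ is the distance from $t$ to $\Z$, and $b:\R\to[0,1]$ is a smooth function supported in $(-1,1)$ and equal to $1$ on $[-1/2,1/2]$. The constants $c,C,C_r$ are positive and may change from line to line. If $p/q$ is a convergent of an irrational $\alpha$, then
\begin{equation}\label{cf}
|\alpha-p/q|<q^{-2},\qquad \|j\alpha\|>1/(2q)\quad\text{for }0<|j|<q.
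\end{equation}

We now fix an irrational $\alpha$ and define the model on $\K$. The functions $d_0(x,y)=\|y\|$ and $d_1=1/2-d_0$ are well defined on $\K$. They vanish on two disjoint closed curves $\Gamma_0$ and $\Gamma_1$.

Let $\ell:\T\to[0,\infty]$ be $\|t\|^{-1/2}$ times a smooth cut-off function with values in $[0,1]$, equal to $1$ near $0$. We take its support in $\{\|t\|<1/8\}$ and so small that $\int\ell<1/16$. By the maximal ergodic theorem, the set of $\xi$ such that $\sum_{j=1}^n\ell(\xi-j\alpha)>n/4$ for some $n$ has measure less than $1/4$. Hence there is $\xi$ with $\|\xi\|>1/4$ such that neither $\xi$ nor $-\xi$ belongs to this set. Put $x_0=0$ and $x_1=\xi$. Then
\begin{equation}\label{max}
\sum_{j=1}^n\ell(x_k-x_i-j\alpha)\le n/4\qquad(n\ge1,\ \{i,k\}=\{0,1\}).
\end{equation}
The function $w_i(x)=2^{-\ell(x-x_i)}$ is smooth and vanishes only at $x_i$. At every $x$, at least one of $w_0(x)$, $w_1(x)$ equals $1$.

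Next we choose two odd, smooth, non-decreasing circle maps of degree one, which we identify with their odd lifts. The first, $E$, is a diffeomorphism which commutes with $y\mapsto y+1/2$ and satisfies $E(y)=2y$ for $|y|\le1/16$. The second, $P$, vanishes on $[-7/16,7/16]$ and satisfies $0\le P(y)\le y$ on $[0,1/2]$. For $0\le w\le1$ put
$$P^0_w(y)=wy+(1-w)P(y),\qquad P^1_w(y)=P^0_w(y-1/2)+1/2,$$
and define
$$F(x,y)=\bigl(x+\alpha,\ E\circ P^0_{w_0(x)}\circ P^1_{w_1(x)}(y)\bigr).$$
The fiber maps are odd, so $F$ is a smooth skew product of $\K$, homotopic to the identity. Their derivatives are at least $c\,w_0(x)w_1(x)$. Both curves $\Gamma_i$ are minimal sets of $F$. The arc $I_i=\{d_i\le7/16\}$ of the fiber over $x_i$ is sent to a point of $\Gamma_i$.

The map $P^i_w$ does not decrease $d_{1-i}$, and it multiplies $d_i$ by at least $w$. Consequently
\begin{equation}\label{step}
d_i(Fz)\ge\min\{2w_i(x)d_i(z),\,1/8\}\quad\text{for $z$ in the fiber over $x$.}
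\end{equation}
The next lemma says that orbits are repelled from $\Gamma_i$ before they reach a fiber close to the one over $x_{1-i}$.

\begin{lemma}\label{repel}
Let $n$ be sufficiently large, $\{i,k\}=\{0,1\}$ and $\|x-x_k\|\le n^{-5}$. Then
\begin{equation}\label{near}
\sum_{j=1}^s\ell(x-x_i-j\alpha)\le s/4+1\qquad(1\le s\le n),
\end{equation}
and every point $z$ over $x-n\alpha$ satisfies
\begin{equation}\label{out}
d_i(F^nz)\ge\min\{2^{n/2}d_i(z),\,1/16\}.
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{max} implies $\|x_k-x_i-j\alpha\|\ge cj^{-2}$. Also $|\ell'(t)|\le C\|t\|^{-3/2}$. So replacing $x_k$ by $x$ changes each of the first $n$ terms of \eqref{max} by at most $Cn^3n^{-5}$. This gives \eqref{near}. Hence the products $\pi_s=\prod_{j=1}^s2w_i(x-j\alpha)$ satisfy $\pi_s\ge2^{3s/4-1}$ for $0\le s\le n$. Iterating \eqref{step}, we obtain
$$d_i(F^nz)\ge\min\{\pi_nd_i(z),\ \pi_0/8,\dots,\pi_{n-1}/8\},$$
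and \eqref{out} follows.
\end{proof}

\begin{lemma}\label{two}
If an open set $U$ meets both $\Gamma_0$ and $\Gamma_1$, then $W(U)=\K$.
\end{lemma}

\begin{proof}
Otherwise $\K\setminus W(U)$ contains a minimal set $K$. It has a point $z$ over $x_0$. Since $F(K)=K$, there are $z_n\in K$ with $F^n(z_n)=z$. If $z\in I_0$, then $F(z)\in\Gamma_0$. If not, then $d_1(z)<1/16$, and \eqref{out} gives $d_1(z_n)\to0$. In both cases $K$ meets one of the curves $\Gamma_i$. It then contains that curve and meets $U$, which is impossible.
\end{proof}

Let $G$ be the group of smooth diffeomorphisms of $\K$ which preserve every fiber and both arcs $I_0$, $I_1$.

\begin{lemma}\label{move}
Let $i\in\{0,1\}$, let $U$ be open and non-empty, and let $\mathcal N$ be a neighborhood of $F$. There is $H\in G$ such that $HFH^{-1}\in\mathcal N$, the curve $H(\Gamma_i)$ meets $U$, and $H=\id$ on $\Gamma_{1-i}$.
\end{lemma}

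\begin{proof}
The construction of $F$ is symmetric in the two indices, so let $i=0$. Choose $N\ge1$ and $\eta>0$ such that, for all $x$ near $x_1+N\alpha$, the fiber over $x$ contains a point of $U$ with $d_1>\eta$.

Let $q$ be a large denominator of a convergent of $\alpha$, and put $n=\lfloor q^{1/7}\rfloor$. By \eqref{cf}, at least $2qn^{-5}-3\ge2n^2-3$ of the points $x_0-j\alpha$, $0\le j<q$, lie within $n^{-5}$ of $x_1$. Thus we can choose $m$ with
$$N<m<q-n,\qquad\|x_0-m\alpha-x_1\|\le n^{-5}.$$
Put $T=m+n<q$ and $J=(x_0-q^{-10},x_0+q^{-10})$. Let $Z_j$ be the union of the fibers over $J-(T-j)\alpha$, for $0\le j\le T$. These sets are disjoint by \eqref{cf}. For $x\in J$ and $1\le s\le T$, inequalities \eqref{cf} and \eqref{near} give
$$\ell(x-x_0-s\alpha)\le2\sqrt q,\qquad\ell(x-x_1-s\alpha)\le q/4+1.$$
Therefore
\begin{equation}\label{low}
w_0w_1\ge2^{-q}\quad\text{on }Z_0\cup\dots\cup Z_{T-1},
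\end{equation}
and the sets $Z_j$ form a tower. For $|\delta|\le2^{-n/2}$ define $h$ on $Z_0$ by
$$h(x,y)=\bigl(x,\ y+\delta\,b(q^{10}(x-x_0+T\alpha))\,b(4y)\bigr),\qquad|y|\le1/2.$$
Its $C^r$ distance from the identity is at most $C_rq^{10r}2^{-n/2}$, which tends to $0$ as $q\to\infty$. Let $H$ be the corresponding map in \eqref{tower}.

The support of $h$ lies in $\{d_1\ge1/4\}$. Hence $H=\id$ on $\Gamma_1$. By \eqref{out}, applied with $T$ in place of $n$, the support of $h_T$ lies in $\{d_0\le7/16\}$. So $H$ preserves $I_0$. By \eqref{low} the tower misses the fiber over $x_1$. Thus $H\in G$.

We claim that $HFH^{-1}\to F$ as $q\to\infty$, uniformly in $\delta$. In view of \eqref{tower}, it is enough to prove that $Fh_T^{-1}\to F$. Write $h_T^{-1}(x,y)=(x,\psi(x,y))$. For $x\in J$ and $|y|\le7/16$ we have $F(x,y)=(x+\alpha,2w_0(x)y)$. So the second coordinates of $Fh_T^{-1}$ and $F$ differ by
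\begin{equation}\label{err}
2w_0(x)\,(\psi(x,y)-y)
\end{equation}
on this set, and the two maps agree elsewhere.

The map $h_T^{-1}=F^Th^{-1}F^{-T}$ is a composition of at most $2q$ maps. By \eqref{low}, the derivatives of order $1,\dots,r$ of each of them are bounded by $\Lambda=2^{C_rq}$. Precomposing with one such map multiplies a bound for these derivatives by at most $C_r\Lambda^r$. Hence $\|\psi\|_{C^r}\le2^{C_rq^2}$. On the other hand, $w_0(x)=2^{-|x-x_0|^{-1/2}}$ on $J$, so $\|w_0\|_{C^r(J)}\le C_r2^{-q^5/2}$. Thus \eqref{err} tends to $0$ in every $C^r$ norm, and the claim is proved.

It remains to choose $\delta$. Let $z_\delta=h(x_0-T\alpha,0)=(x_0-T\alpha,\delta)$. The point $F^n(z_\delta)$ lies over $x_0-m\alpha$, which is within $n^{-5}$ of $x_1$. If $\delta=\pm2^{-n/2}$, then \eqref{out} gives $d_0(F^nz_\delta)\ge1/16$. So the distance from $F^nz_\delta$ to $I_1$ tends to $0$ as $q\to\infty$. Since $F^N(I_1)\subset\Gamma_1$, we get $d_1(F^{n+N}z_\delta)<\eta$ for these two values of $\delta$ and large $q$.

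As $\delta$ runs through $[-2^{-n/2},2^{-n/2}]$, the point $F^{n+N}z_\delta$ therefore sweeps out an arc, symmetric about $\Gamma_0$, which contains all points of its fiber with $d_1>\eta$. This fiber lies over a point within $n^{-5}$ of $x_1+N\alpha$. Hence $F^{n+N}z_\delta\in U$ for some $\delta$. By \eqref{tower} this point equals $HF^{n+N}(x_0-T\alpha,0)$, so it belongs to $H(\Gamma_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $U\neq\emptyset$ be open and let $\mathcal N$ be an open neighborhood of $F$. Lemma \ref{move} with $i=0$ gives a map $H_0$. Apply the lemma again, with $i=1$, to the set $H_0^{-1}U$ and the neighborhood $H_0^{-1}\mathcal NH_0$ of $F$. This gives $H_1$. For $H=H_0H_1$ we have $HFH^{-1}\in\mathcal N$, and $H^{-1}U$ meets both curves $\Gamma_i$. By Lemmas \ref{two} and \ref{baire} there is a smooth minimal skew product $f$ over $\alpha$ which collapses $I_0$ and is homotopic to the identity.

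Consider a connected double cover $\widetilde M\to\K$ with deck involution $\tau$. Lifting a homotopy from $\id$ to $f$, we obtain a lift $\tilde f$ which is homotopic to the identity and commutes with $\tau$. Both $\tilde f$ and $\tau\tilde f$ collapse the lifts of $I_0$. Both are minimal. Indeed, if $K$ is a minimal set of either map, then so is $\tau K$, and $K\cup\tau K=\widetilde M$. These two sets are equal or disjoint, so $K=\widetilde M$ by connectedness.

The cover $\K\to\K$, $(x,y)\mapsto(x,2y)$, now gives an example over $\alpha$ homotopic to $\tau(x,y)=(x,y+1/2)$. The cover $(\R/2\Z)\times\T\to\K$ gives an example on the torus over $\alpha/2$, and this number is an arbitrary irrational.

Finally, let $g$ be any minimal map of $\K$. Its point inverses are continua of trivial shape \cite{BOT}, so $g$ is a homotopy equivalence \cite{La}. Write $\pi_1(\K)=\langle u,v\mid uvu^{-1}=v^{-1}\rangle$, with $v$ the class of a fiber. Every automorphism has the form $u\mapsto v^ju^\epsilon$, $v\mapsto v^{\pm1}$, where $\epsilon=\pm1$. The Lefschetz number of $g$ is $1-\epsilon$, and $g$ has no fixed points, so $\epsilon=1$. Modulo inner automorphisms exactly two possibilities remain: $v\mapsto v$ with $j=0$ or $j=1$. They are induced by $\id$ and $\tau$. Since $\K$ is aspherical, the proof is complete.
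\end{proof}

\section{Proof of the theorem on circle actions}\label{s3}

Let $(S_t)_{t\in\T}$ be the action. After dividing by its kernel we may assume that it is effective. Put $k=\dim M-1$, and let $B_\rho\subset\R^k$ be the open ball of radius $\rho$ about $0$. We use the slice and principal orbit theorems \cite{Br}. There is an integer $\nu\ge1$ such that all stabilizers lie in $\nu^{-1}\Z/\Z$. There is also a free orbit. It has a neighborhood $\T\times B_4\subset M$ on which $S_t(x,y)=(x+t,y)$.

The model will equal $S_\alpha$ outside this neighborhood. Inside it, we insert a sequence of strong contractions, each of which is undone by many weak expansions at later times.

Define $\alpha\in(0,1)$ by prescribing the denominators of its convergents $p_n/q_n$:
$$q_0=1,\qquad q_1=\nu+1,\qquad q_{n+1}=\nu q_n^{n+1}+q_{n-1}.$$
Put $\theta_n=q_n\alpha-p_n$. For $n\ge1$ we have
\begin{equation}\label{q}
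q_n\equiv1\ (\mathrm{mod}\ \nu),\quad q_n\ge2^n,\quad q_n^{n+1}\le q_{n+1}\le q_n^{n+2},\quad|\theta_n|<1/q_{n+1}.
\end{equation}

Let $\rho_n=1+2^{-n}$. Choose smooth functions $\chi_n:\R\to[0,1]$ with $\chi_n(s)=1$ for $s\le\rho_{n+1}$, $\chi_n(s)=0$ for $s\ge\rho_n$, and $|\chi_n^{(r)}|\le C_r2^{nr}$. Let $\gamma^n_t$ be the flow of the vector field $X_n(y)=-\chi_n(|y|)y$. It is the identity outside $B_{\rho_n}$, and $\gamma^n_t(y)=e^{-t}y$ for $|y|\le\rho_{n+1}$, $t\ge0$.

\begin{lemma}\label{flow}
For each $r$ there is $A_r$ such that, for all $n,L\ge1$, the derivatives of order at most $r$ of $(t,y)\mapsto\gamma^n_t(y)$ are bounded on $[-1,L]\times B_4$ by $(2^nL)^{A_r}$.
\end{lemma}

\begin{proof}
Put $s=|y|$ and $s_t=|\gamma^n_t(y)|$. If $s=0$, then $D\gamma^n_t=e^{-t}\id$. If $\chi_n(s)=0$, then $X_n$ and $DX_n$ vanish at $y$, so $D\gamma^n_t=\id$. Otherwise $D\gamma^n_t$ multiplies vectors orthogonal to $y$ by $s_t/s\le e$, and it multiplies $y$ by $(s_t/s)\,\chi_n(s_t)/\chi_n(s)$.

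Since $\chi_n\ge0$, we have $|\chi_n'|^2\le2\chi_n\sup|\chi_n''|\le C4^n\chi_n$. Hence
$$\Bigl|\frac d{dt}\chi_n(s_t)^{-1/2}\Bigr|=\tfrac12\,s_t\,|\chi_n'(s_t)|\,\chi_n(s_t)^{-1/2}\le C2^n,$$
and so $\chi_n(s_t)/\chi_n(s)\le(1+C2^n|t|)^2$. This bounds $D\gamma^n_t$. For $r\ge2$, variation of constants gives
$$D^r\gamma^n_t(y)=\int_0^tD\gamma^n_{t-\sigma}(\gamma^n_\sigma y)\,R_\sigma\,d\sigma,$$
where $R_\sigma$ is a fixed polynomial in the derivatives of $X_n$ and in $D^j\gamma^n_\sigma$, $j<r$. Induction on $r$ bounds all $y$-derivatives. The differential equation then bounds the derivatives involving $t$.
\end{proof}

Identify $\T$ with $[-1/2,1/2)$ and set
$$J_n=\{|x|\le1/(10q_n)\},\qquad b_n(x)=b(5q_{n+1}x),\qquad t_n=\lfloor\sqrt{q_{n+1}}\rfloor,$$
$$u_n(x)=\sum_{j=1}^{t_n}\sum_{i=1}^{jq_n}b_n(x-i\alpha),$$
$$\phi_n(x)=u_n(x+\alpha)-u_n(x)=t_nb_n(x)-\sum_{j=1}^{t_n}b_n(x-j\theta_n).$$
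By \eqref{cf}, the functions $b_n(x-i\alpha)$, $0\le i<q_{n+1}$, have disjoint supports. Moreover, $t_nq_n<q_{n+1}$ for $n\ge2$, and $\phi_n$ is supported in $\{|x|\le2q_{n+1}^{-1/2}\}$. Put $a=1/(40\nu)$. Then there is $n_0\ge2$ such that, for $n\ge n_0$,
\begin{equation}\label{phi}
\begin{gathered}
-1\le\phi_n\le t_n,\qquad\operatorname{supp}\phi_n\subset\{|x|\le a/q_n\}\subset J_n,\\
\phi_n=t_n\ \text{ and }\ u_n=0\quad\text{on }J_{n+1}.
\end{gathered}
\end{equation}
For $n>n_0$ define
$$F^{(n)}_x=\gamma^{n_0}_{\phi_{n_0}(x)}\circ\dots\circ\gamma^{n-1}_{\phi_{n-1}(x)}.$$

\begin{lemma}\label{model}
The maps $(x,y)\mapsto F^{(n)}_x(y)$ converge in $C^\infty$ to a map $F_x(y)$. Extend $F(x,y)=(x+\alpha,F_x(y))$ by $S_\alpha$ outside $\T\times B_2$. Then $F$ is a smooth map of $M$, homotopic to the identity, and it collapses $I=\{0\}\times\overline{B_1}$. Each $F_x$ maps $\overline{B_2}$ onto itself, and $F_x$ is a diffeomorphism for $x\ne0$. For large $n$,
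\begin{equation}\label{rigid}
F^{q_n}=S_{\theta_n}\quad\text{on }(a/q_n,2a/q_n)\times B_4.
\end{equation}
\end{lemma}

\begin{proof}
On $J_n\times\overline{B_{\rho_n}}$ we have $F^{(n)}_x(y)=\lambda_ny$, where $\lambda_n=\exp(-t_{n_0}-\dots-t_{n-1})$. Hence
$$F^{(n+1)}_x(y)-F^{(n)}_x(y)=\lambda_n\bigl(\gamma^n_{\phi_n(x)}(y)-y\bigr)$$
on this set, and both sides vanish off it. By Lemma \ref{flow}, the $C^r$ norm of the difference is at most $\exp(-t_{n-1}+C_r\log q_{n+1})$. These bounds are summable, since $t_{n-1}\ge\sqrt{q_n}-1$ and $\log q_{n+1}\le C\log^2q_n$ by \eqref{q}. This proves convergence. The limit collapses $I$ because $\lambda_n\to0$. Near any $x\neq0$ the sequence $F^{(n)}_x$ is eventually constant. All the remaining assertions except \eqref{rigid} are now clear.

Put $\Phi^{(n)}_x=\gamma^{n_0}_{u_{n_0}(x)}\circ\dots\circ\gamma^{n-1}_{u_{n-1}(x)}$. By \eqref{phi}, $\Phi^{(n)}_x=\id$ on $J_n$. So for each $x$, either $\phi_n(x)=0$ or $\Phi^{(n)}_x=\id$. By induction on $n$ it follows that
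$$F^{(n)}_x=\Phi^{(n)}_{x+\alpha}\circ\bigl(\Phi^{(n)}_x\bigr)^{-1}.$$
Let $a/q_n<x<2a/q_n$. By \eqref{cf} and \eqref{phi}, the points $x+j\alpha$, $0\le j<q_n$, avoid the supports of all $\phi_l$ with $l\ge n$. Hence $F^{q_n}$ acts on the fiber over $x$ as $\Phi^{(n)}_{x+\theta_n}\circ(\Phi^{(n)}_x)^{-1}$. This is the identity, because $x$ and $x+\theta_n$ lie in $J_n$.
\end{proof}

Set $\Sigma_0=\{0\}\times B_4$ and $K_0=\{0\}\times\overline{B_3}$. By the slice theorem and compactness, we can choose finitely many further slices $\Sigma_i$, which are open $k$-balls, and concentric closed balls $K_i\subset\Sigma_i$ with the following properties. The compact tubes $D_i=\bigcup_tS_tK_i$, $i\ge0$, cover $M$. For $i\ge1$, the open tube $V_i=\bigcup_tS_t\Sigma_i$ is disjoint from $\T\times\overline{B_2}$. Finally, $S_t\Sigma_i$ meets $\Sigma_i$ only if $\nu t\in\Z$. Put $V_0=\T\times B_4$. For all $i\ge0$ and all $t$, we have $F^{-1}(V_i)=V_i$ and
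\begin{equation}\label{slices}
F(S_t\Sigma_i)=S_{t+\alpha}\Sigma_i,\qquad F(S_tK_i)=S_{t+\alpha}K_i.
\end{equation}

\begin{lemma}\label{spread}
Let $U$ be an open set such that $W(U)$ meets $V_i$. Let $D\subset W(U)$ be compact, possibly empty, with $F(D)\subset D$. For each neighborhood $\mathcal N$ of $F$ there is a diffeomorphism $H$ such that $H=\id$ on $I$, $HFH^{-1}\in\mathcal N$, and $W(H^{-1}U)\supset D\cup D_i$.
\end{lemma}

\begin{proof}
By \eqref{slices}, the sets $F^j(\Sigma_i)$, $j\ge0$, have dense union in $V_i$. So $W(U)$ meets $\Sigma_i$. Choose $N\ge0$ and an open ball $O\subset\Sigma_i$ such that $F^N(S_tO)\subset U$ for all small $|t|$. Choose a smooth family $(g_s)_{s\in\R}$ of diffeomorphisms of $\Sigma_i$, supported in a common compact set, such that $g_s=\id$ for $s$ outside a compact subset of $(a,2a)$ and $g_s(K_i)\subset O$ for $s$ in some open interval.

Let $n$ be large, and write $q=q_n$, $\theta=\theta_n$. Put
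$$Z=\bigcup_{a<qt<2a}S_t\Sigma_i,\qquad Z^+=\bigcup_{|qt|<2a}S_t\Sigma_i.$$
Since $\nu p_n$ is coprime to $q$, we have $\|\nu j\alpha\|\ge1/q-\nu|\theta|>4a\nu/q$ for $0<j<q$. Therefore the sets $F^j(Z^+)=S_{j\alpha}Z^+$, $0\le j<q$, are pairwise disjoint. In particular the sets $F^j(Z)$, $0\le j<q$, miss $\Sigma_0$, and they form a tower. Define
$$h(S_ty)=S_t\,g_{qt}(y)\qquad(y\in\Sigma_i,\ a<qt<2a),$$
and let $H$ be given by \eqref{tower} with $T=q-1$. Then $H=\id$ on $I$.

On $Z$ we have $F^q=S_\theta$. This is \eqref{rigid} for $i=0$, and it is obvious for $i\ge1$. So \eqref{tower} becomes
$$HFH^{-1}=(h\,S_\theta\,h^{-1}S_{-\theta})\circ F.$$
In the coordinates $(t,y)\mapsto S_ty$, the first factor is $(t,y)\mapsto(t,\,g_{qt}\circ g_{qt-q\theta}^{-1}(y))$. Its $C^r$ distance from the identity is at most $C_rq^{r+1}|\theta|\le C_rq^{r-n}$. Thus $HFH^{-1}\in\mathcal N$ for large $n$.

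Let $z\in D_i$. By \eqref{slices}, its forward orbit meets $S_tK_i$ for a dense set of $t$. So the orbit contains a point $z'\in Z$ with $h(z')\in S_tO$, where $|t|<2a/q$. For large $n$ we obtain $H(F^Nz')=F^N(hz')\in U$. Hence $z\in W(H^{-1}U)$.

Now let $z\in D$. If $z\notin V_i$, then $H=\id$ along its forward orbit, so $z\in W(H^{-1}U)$. If $z\in V_i$, then the orbit contains a point $z'\in Z^+\setminus Z$. The points $F^jz'$, $0\le j<q$, lie outside the tower and are fixed by $H$. By compactness, all points of $D$ enter $U$ within a uniformly bounded time. So for large $n$ one of these points belongs to $U$, and hence to $H^{-1}U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{action}]
Let $U\ne\emptyset$ be open and let $\mathcal N$ be an open neighborhood of $F$. Since $M$ is connected, we can list the tubes $D_i$ so that the first meets $U$ and each later one meets the union of its predecessors. Apply Lemma \ref{spread} to them in turn. If $H'$ is the product of the maps found so far, use the open set $H'^{-1}U$ and the neighborhood $H'^{-1}\mathcal NH'$ of $F$, and let $D$ be the union of the tubes already treated. Then multiply $H'$ on the right by the new map.

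The final product $H$ fixes $I$ and satisfies $HFH^{-1}\in\mathcal N$ and $W(H^{-1}U)=M$. The theorem follows from Lemma \ref{baire}, with $G$ the group of all diffeomorphisms preserving $I$.
\end{proof}

\section{Proof of the theorem on analytic maps}\label{s4}

A minimal map of a compact metric space is onto. It sends non-empty open sets to sets with non-empty interior, and the points having exactly one preimage form a dense set \cite{KST}.

\begin{lemma}\label{degree}
A smooth minimal map $f:M\to M$ has mod $2$ degree one, and each finite set $f^{-1}(p)$ is a single point.
\end{lemma}

\begin{proof}
The number of preimages is locally constant on the open set of regular values. So every regular value has exactly one preimage, and the degree is one.

Let $z$ be isolated in $f^{-1}(p)$, and let $D$ be a small closed ball about $z$. Choose a connected open neighborhood $O$ of $p$ disjoint from $f(\partial D)$. The parity of the number of preimages in $D$ is the same for all regular values in $O$. The image of the non-empty open set $\operatorname{int}D\cap f^{-1}(O)$ has interior points, so it contains a regular value by Sard's theorem. Hence the parity is odd, and every regular value near $p$ has its preimage in $D$. This cannot hold for two disjoint balls.
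\end{proof}

Now let $M$ be real analytic, and fix an analytic Riemannian metric. A subset $A\subset M$ is \emph{C-analytic} if it is the common zero set of a family of analytic functions on $M$. For $z\in A$, let $T_zA$ be the common kernel of the differentials $d_zu$, where $u$ ranges over all analytic functions on $M$ that vanish on $A$. Homology and cohomology have coefficients in $\Z/2$. Besides the dimension theory and the triangulation of subanalytic sets \cite{BM,Hd}, we use three classical facts.
\begin{enumerate}
\item[(i)] The ring of analytic functions on $M$ is Noetherian \cite{Fr}.
\item[(ii)] If $A$ is C-analytic of dimension $d$, then, outside a semianalytic subset of smaller dimension, $A$ is a $d$-dimensional submanifold with tangent spaces $T_zA$ \cite{WB}.
\item[(iii)] A non-empty compact analytic set $A$ of dimension $d$ has a non-zero fundamental class in $H_d(A)$ \cite{BH}.
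\end{enumerate}

\begin{proof}[Proof of Theorem \ref{analytic}]
Let $f$ be minimal and analytic. Put $A_0=M$ and
$$A_{j+1}=\{z\in A_j:\ d_zf\text{ is not injective on }T_zA_j\}.$$
Suppose that $A_j$ is C-analytic, and let $u_1,\dots,u_s$ generate its ideal. Put $L=(df,du_1,\dots,du_s)$. Then $A_{j+1}=A_j\cap\{\det L^*L=0\}$ is C-analytic too. Near each point of $A_j\setminus A_{j+1}$ the map $(f,u_1,\dots,u_s)$ is an immersion, so $f|_{A_j}$ is locally injective there.

By (i), the sequence $A_j$ stabilizes at a set $A$. Each set $f^{-1}(p)\setminus A$ is semianalytic and is a finite union of discrete sets, so it is finite. If $A=\emptyset$, then Lemma \ref{degree} shows that $f$ is bijective, as required.

Suppose that $A\neq\emptyset$, and let $d=\dim A$. The map $d_zf$ is not injective on $T_zA$ for any $z\in A$. By (ii), $d\ge1$ and the compact subanalytic set $Y=f(A)$ has dimension less than $d$. Put $X=f^{-1}(Y)\supset A$. Since $f$ is finite-to-one on $X\setminus A$, this difference has dimension less than $d$. Thus $\dim X=d$, and the fundamental class of $A$ is non-zero in $H_d(X)$. We conclude that
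\begin{equation}\label{hom}
H^d(X)\ne0,\qquad H^d(Y)=0.
\end{equation}

On the other hand, by Lemma \ref{degree} the map $f:M\setminus X\to M\setminus Y$ is a proper bijection, hence a homeomorphism. So $f^*:H^*(M,Y)\to H^*(M,X)$ is an isomorphism. Since $f$ has degree one, Poincar\'e duality shows that $f^*$ is injective on the finite-dimensional space $H^*(M)$, and therefore bijective. By the five lemma $H^d(Y)\cong H^d(X)$, contrary to \eqref{hom}.
\end{proof}

\begin{remark}
Together with \cite{BOT}, our results show that a surface has a $C^\infty$ minimal non-invertible map as soon as it has any minimal map, and that it never has an analytic one. In higher dimensions we do not know whether the circle action in Theorem \ref{action} can be replaced by the mere existence of a smooth minimal diffeomorphism. That would be the full smooth counterpart of \cite{BK}. Our proof uses the action to obtain the exact returns \eqref{rigid}.
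\end{remark}

\end{document}
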